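\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\bbz{\mathbb{Z}}
\def\bbq{\mathbb{Q}}
\def\bba{\mathbb{A}}
\def\bbb{\mathbb{B}}
\def\bbg{\mathbb{G}}
\def\bbh{\mathbb{H}}
\def\bbl{\mathbb{L}}
\def\bbu{\mathbb{U}}
\def\ocal{\mathcal{O}}
\def\pcal{\mathcal{P}}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Zcl{Zcl}
\DeclareMathOperator\Prob{Prob}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\diag{diag}

\begin{document}
\title{A short proof of saturation in the affine sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20G35, 11N35}

\begin{abstract}
We give a short proof of the saturation theorem of Salehi Golsefidy and Sarnak for groups with Levi-semisimple Zariski closure. Like the original proof, it starts from strong approximation, expansion in perfect groups and Brun's sieve. The rest is done by Lagrange interpolation, an averaging argument of Chebyshev and the Jordan decomposition. No points on varieties over finite fields are counted, and unipotent groups need no sieve of their own.
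\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Salehi Golsefidy and Sarnak \cite{SS} that settled the saturation conjecture of Bourgain, Gamburd and Sarnak \cite{BGS}. The setting is as follows. Let $\Gamma$ be a finitely generated group of invertible affine maps of $\bbq^n$, and let $\ocal=\Gamma v$ be the orbit of a point $v\in\bbq^n$. Let $f$ be a rational polynomial that does not vanish identically on any irreducible component of the Zariski closure $\Zcl(\ocal)$.

For a finite set $S$ of primes put $\bbz_S=\bbz[1/p: p\in S]$. Define $\Omega_S(a)=\sum_{p\notin S}v_p(a)$ for non-zero $a\in\bbz_S$, and $\Omega_S(a)=\infty$ for all other $a\in\bbq$. For a set $X$ of rational points write
\[
X_{r,S}(f)=\{x\in X:\ \Omega_S(f(x))\le r\}.
\]
These sets increase with $r$ and $S$. The pair $(\ocal,f)$ \emph{saturates} if some $\ocal_{r,S}(f)$ is Zariski dense in $\Zcl(\ocal)$.

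For $\bbz$ acting on itself by translations, saturation is Brun's theorem on almost prime values of polynomials. For the powers of $2$ acting by multiplication, it is expected to fail for suitable $f$; see \cite[Appendix]{SS} and \cite{KL}. To exclude such examples, call a linear algebraic group $\bbg$ \emph{Levi-semisimple} if its identity component $\bbg^\circ$ has no non-trivial torus as a quotient.

\begin{thm}[Salehi Golsefidy--Sarnak]\label{t:orbit}
If $\Zcl(\Gamma)$ is Levi-semisimple, then $(\ocal,f)$ saturates.
\end{thm}

\begin{remark}
The original proof and the present one both take the expansion theorem of Salehi Golsefidy and Varj\'u \cite{SV} as an input. What is simplified here is the passage from expansion to saturation, which is the subject of \cite{SS}. We use no result of that paper. We do not discuss the computation of $r$ and $S$, for which see \cite[Section 6]{SS}.
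\end{remark}

As in \cite{SS}, we work on the group instead of the orbit.

\begin{thm}\label{t:group}
Let $\Gamma\subseteq\SL_n(\bbq)$ be a finitely generated group whose Zariski closure $\bbg$ is Levi-semisimple. Suppose that $f\in\bbq[\bbg]$ does not vanish identically on any component of $\bbg$. Then $\Gamma_{r,S}(f)$ is Zariski dense in $\bbg$ for some $r$ and $S$.
\end{thm}

To deduce Theorem~\ref{t:orbit}, view the affine group inside $\GL_{n+1}$, and then inside $\SL_{n+2}$ by $g\mapsto\diag(g,\det g^{-1})$. The irreducible sets $\Zcl(\gamma\bbg^\circ v)$, $\gamma\in\Gamma$, all have the same dimension, so they are the components of $\Zcl(\ocal)$. Hence Theorem~\ref{t:group} applies to $g\mapsto f(gv)$, and the orbit map sends a dense subset of $\bbg$ to a dense subset of $\Zcl(\ocal)$.

The proof in \cite{SS}, surveyed in \cite{SG}, fibers $\bbg^\circ$ over a unipotent group, the fibers being cosets of a perfect group $\bbh$. It has three parts. On the base, Malcev theory and a sieve in several variables control the values of one polynomial together with the common divisors of several others. On a fiber, the sieve of \cite{BGS} is run with local densities obtained from the theorems of B\'ezout, Lang--Weil and Chebotarev. Then Noether normalization and another point count bound the ramified primes uniformly over the fibers. We keep the fibration, and the insight that $r$ must be uniform over the fibers, but replace the three parts by one statement.

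\begin{thm}\label{t:perfect}
Let $\bbh\subseteq\SL_n$ be a connected perfect $\bbq$-group, $\Delta$ a Zariski dense subgroup of $\bbh(\bbq)$, and $D\ge0$. There are $r$ and a finite set $S_0$ of primes with the following property. Let $S\supseteq S_0$ be finite, let $F$ be a polynomial over $\bbz_S$ of degree at most $D$ in the matrix entries, and let $h\in\bbh(\bbz_S)$ satisfy $F(h)\ne0$. Then
\[
\{\lambda\in\Delta:\ \Omega_S(F(\lambda))\le\Omega_S(F(h))+r\}
\]
is Zariski dense in $\bbh$.
\end{thm}

The point $h$ need not lie in $\Delta$. So to treat a fiber it is enough to know one $S$-integral point of it at which $f$ is almost prime. The unipotent parts of elements of $\Gamma$ supply a polynomial family of such points, and no common divisors have to be controlled.

Two observations keep the proof of Theorem~\ref{t:perfect} short. First, a polynomial of degree at most $D$ is determined on $\bbh$ by its values at a fixed finite subset of $\Delta$. This lets us divide out its fixed divisor, as one does classically for integer-valued polynomials. Second, the spectral gap itself bounds the dimension of the sieve: one averages the inequality $\sum_{p\mid w}\log p\le\log w$ over a random walk. The averaging device is Chebyshev's, and it also underlies Gallagher's larger sieve \cite{Ga}. We have not seen it used for this purpose in the affine sieve. Sieving along a random walk follows Kowalski \cite{Ko}.

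Apart from textbook facts on algebraic groups \cite{Bo,PR} and expanders \cite{HLW}, we quote three results, each of which is also used in \cite{SS}. Write $\pi_q$ for reduction modulo $q$. A connected perfect group is called simply connected if its Levi factor is.

\begin{quoted}[{Nori \cite[Theorem 5.4]{No}; see \cite[Theorem A]{SV}}]\label{q:nori}
Let $\Lambda\subseteq\SL_n(\bbq)$ be finitely generated, with connected, perfect and simply connected Zariski closure. Then $\pi_q(\Lambda)=\prod_{p\mid q}\pi_p(\Lambda)$ for all square-free $q$ whose prime factors are sufficiently large.
\end{quoted}

\begin{quoted}[{Salehi Golsefidy--Varj\'u \cite[Theorem 1]{SV}}]\label{q:sv}
Let $\Lambda\subseteq\SL_n(\bbq)$ be generated by a finite symmetric set $\Sigma$, with connected perfect Zariski closure. Then the Cayley graphs of $\pi_q(\Lambda)$ with respect to $\pi_q(\Sigma)$ form a family of expanders, as $q$ runs over the square-free integers whose prime factors are sufficiently large.
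\end{quoted}

\begin{quoted}[{Fundamental lemma of the sieve \cite[Theorem 6.9]{FI}}]\label{q:sieve}
For $k>0$ and $K>1$ there is $s\ge1$ with the following property. Let $\pcal$ be a set of primes, and let $\beta:\pcal\to[0,1)$ satisfy
\[
\prod_{p\in\pcal,\ y\le p<z}(1-\beta(p))^{-1}\le K\Big(\frac{\log z}{\log y}\Big)^{k}\qquad(2\le y<z).
\]
Let $w$ be a random positive integer taking finitely many values, and let $z\ge2$. Then the probability that $w$ has no prime factor $p<z$ in $\pcal$ is at least
\[
\frac12\prod_{p\in\pcal,\ p<z}(1-\beta(p))-\sum_{q\le z^s}\big|\Prob(q\mid w)-\beta(q)\big|,
\]
where $q$ runs over the square-free products of primes in $\pcal$ and $\beta(q)=\prod_{p\mid q}\beta(p)$.
\end{quoted}

From now on ``dense'' means Zariski dense, and $p$ and $\ell$ denote primes. We use freely that the commutator subgroup of a dense subgroup of a connected group is dense in the derived group.

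\section{The perfect case I.}

Let $\bbh$, $\Delta$ and $D$ be as in Theorem~\ref{t:perfect}. In this section we sieve polynomials that have no fixed divisor. The first two lemmas are standard, and provide the random walk.

\begin{lem}\label{l:fg}
If $\bbg$ is a connected linear $\bbq$-group, then every dense subgroup $\Delta'$ of $\bbg(\bbq)$ has a finitely generated dense subgroup.
\end{lem}
\begin{proof}
Take a finitely generated subgroup of $\Delta'$ whose closure has the largest possible dimension, and let $\bbb$ be the identity component of that closure. Adjoining an element $\delta\in\Delta'$ does not change $\bbb$, so $\delta$ normalizes $\bbb$ and has finite order modulo $\bbb$. Hence $\bbb$ is normal in $\bbg$, and the image of $\Delta'$ in $(\bbg/\bbb)(\bbq)$ is a dense torsion subgroup. Torsion rational matrices of a given size have bounded order. So the connected group $\bbg/\bbb$ has finite exponent, and is therefore trivial.
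\end{proof}

\begin{lem}\label{l:walk}
There are a finite set $S_0$ of primes, a subgroup $\Lambda\subseteq\Delta\cap\SL_n(\bbz_{S_0})$ dense in $\bbh$, and a finitely supported probability measure $\mu$ on $\Lambda$ such that, for every square-free $q$ with no prime factor in $S_0$,
\begin{enumerate}
\item[(i)] $\pi_q(\Lambda)=\prod_{p\mid q}\pi_p(\Lambda)$;
\item[(ii)] $\big|\mu^{*L}(C)-|\pi_q(\Lambda)|^{-1}\big|\le e^{-L}$ for every $L\ge1$ and every residue class $C\subseteq\Lambda$ modulo $q$, that is, every fiber of $\pi_q:\Lambda\to\pi_q(\Lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\bbh=\bbl\ltimes\bbu$ over $\bbq$, with $\bbl$ semisimple and $\bbu$ unipotent. Replacing $\bbl$ by its simply connected cover gives a central $\bbq$-isogeny $\iota:\tilde\bbh\to\bbh$ with $\tilde\bbh$ connected, perfect and simply connected. Embed $\tilde\bbh$ in some $\SL_{n'}$. The group $\iota^{-1}(\Delta)\subseteq\tilde\bbh(\overline{\bbq})$ is dense. Galois conjugation changes its elements only by central factors, so their commutators are rational. By Lemma~\ref{l:fg}, its commutator subgroup contains a finitely generated dense subgroup $\tilde\Lambda$ of $\tilde\bbh(\bbq)$. Put $\Lambda=\iota(\tilde\Lambda)$. For large $p$, the reduction $\pi_p(\iota(x))$ depends only on $\pi_p(x)$. So (i) follows, for $S_0$ large enough, from Theorem~\ref{q:nori} for $\tilde\Lambda$.

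For (ii), consider the lazy simple random walk on $\Lambda$ given by a finite symmetric generating set. Enlarge $S_0$ so that Theorem~\ref{q:sv} applies and the generators stay distinct modulo each $p\notin S_0$. By Cheeger's inequality, the walk acts on the functions of mean zero in $L^2(\pi_q(\Lambda))$ with norm bounded away from $1$, uniformly in $q$. Let $\mu$ be a convolution power of its step distribution for which this norm is at most $e^{-1}$. Applying the bound to a point mass minus the uniform distribution gives (ii).
\end{proof}

The rational polynomials of degree at most $D$ restrict to a space of functions on $\bbh$ of some finite dimension $N$. Since $\Lambda$ is dense, the evaluations at points of $\Lambda$ span the dual space. So there are $\lambda_1,\dots,\lambda_N\in\Lambda$ and rational polynomials $e_1,\dots,e_N$ of degree at most $D$, with $e_i(\lambda_j)=\delta_{ij}$, such that
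\begin{equation}\label{e:interp}
F=\sum_{i=1}^N F(\lambda_i)\,e_i\quad\text{on }\bbh
\end{equation}
for every rational polynomial $F$ of degree at most $D$. Enlarge $S_0$ so that the $e_i$ have coefficients in $\bbz_{S_0}$. The set $S_0$ is now fixed, and divisibility in this section is understood in $\bbz_{S_0}$.

Call $F$ \emph{primitive} if $F=\sum_i a_ie_i$ with integers $a_i$ whose greatest common divisor is $1$. Fix a primitive $F$. Implied constants may depend on $F$, but the numbers $N$, $a$, $\kappa$ and $s$ below do not. For $p\notin S_0$, let $\beta(p)$ be the proportion of $\pi_p(\Lambda)$ on which $F$ vanishes modulo $p$.

\begin{lem}\label{l:local}
For every $p\notin S_0$ we have $\beta(p)\le1-1/N$.
\end{lem}
\begin{proof}
For $g\in\Lambda$, formula \eqref{e:interp} applied to $x\mapsto F(gx)$ gives
\[
a_j=F(\lambda_j)=\sum_iF(g\lambda_i)\,e_i(g^{-1}\lambda_j)\qquad(1\le j\le N).
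\]
So $p$ does not divide all the $F(g\lambda_i)$. Thus $N$ translates of the set where $F$ is non-zero modulo $p$ cover $\pi_p(\Lambda)$.
\end{proof}

We need two estimates for the walk. Let $b\ge1$ be a common denominator for the matrices in $\supp\mu$, and let $B\ge1$ bound their operator norms. For $\lambda\in\supp\mu^{*L}$, a fixed multiple of $b^{DL}F(\lambda)$ is an integer of size $O((bB)^{DL})$. Hence, with $a=D\log(bB)$,
\begin{equation}\label{e:height}
\sum_{p\notin S_0}v_p(F(\lambda))\log p\le aL+O(1)\qquad\text{if }F(\lambda)\neq0.
\end{equation}

Next let $Mq$ be square-free with no prime factor in $S_0$, and let $C\subseteq\Lambda$ be a residue class modulo $M$. The set $\{\lambda\in C: q\mid F(\lambda)\}$ is a union of at most $q^{n^2}$ classes modulo $Mq$. By Lemma~\ref{l:walk}(i) they fill a proportion $\beta(q)/|\pi_M(\Lambda)|$ of $\pi_{Mq}(\Lambda)$, where $\beta(q)=\prod_{p\mid q}\beta(p)$. Write $\Prob_{L,C}$ for $\mu^{*L}$ conditioned on $C$. Then Lemma~\ref{l:walk}(ii) gives, for $L$ large in terms of $M$,
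\begin{equation}\label{e:equi}
\Prob_{L,C}\big(q\mid F(\lambda)\big)=\beta(q)+O_M\big(q^{n^2}e^{-L}\big).
\end{equation}

Comparing the two estimates bounds the dimension of the sieve. Put $\kappa=a(n^2+2)+1$.

\begin{lem}\label{l:cheb}
For all $x$ sufficiently large in terms of $F$,
\[
\sum_{p\le x,\ p\notin S_0}\beta(p)\log p\le\kappa\log x.
\]
\end{lem}
\begin{proof}
Fix $\ell\notin S_0$ and, by Lemma~\ref{l:local}, a class $C$ modulo $\ell$ on which $\ell\nmid F$. Then $F$ has no zero on $C$, so we may average \eqref{e:height} with respect to $\Prob_{L,C}$. Using \eqref{e:equi} for each $p\le x$ outside $S_0\cup\{\ell\}$, we obtain
\[
\sum_{p\le x,\ p\notin S_0}\beta(p)\log p\le aL+O\big(1+x^{n^2+2}e^{-L}\big).
\]
Take $L=\lceil(n^2+2)\log x\rceil$. The right side becomes $(\kappa-1)\log x+O(1)$.
\end{proof}

\begin{prop}\label{p:primitive}
There is $r$ such that $\Lambda_{r,S_0}(F)$ is dense in $\bbh$ for every primitive $F$.
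\end{prop}
\begin{proof}
Let $s$ be given by Theorem~\ref{q:sieve} for $k=N\kappa$ and $K=e^{N\kappa}$, and put $r=\lceil\kappa s\rceil$. Let $E$ be an integer polynomial that does not vanish identically on $\bbh$. We must find $\lambda\in\Lambda_{r,S_0}(F)$ with $E(\lambda)\ne0$.

Since $\bbh$ is irreducible, there are $\lambda_0\in\Lambda$ and $\ell\notin S_0$ with $\ell\nmid E(\lambda_0)F(\lambda_0)$. Choose $x_0$ larger than $\ell$ and all primes in $S_0$, and such that Lemma~\ref{l:cheb} holds for $x\ge x_0$. Let $M$ be the product of the primes $p\le x_0$ outside $S_0$. By Lemmas~\ref{l:walk}(i) and~\ref{l:local}, there is a class $C$ modulo $M$ whose elements are congruent to $\lambda_0$ modulo $\ell$, and on which no prime factor of $M$ divides $F$. Neither $E$ nor $F$ has a zero on $C$.

It remains to sieve $C$ by $\pcal=\{p:p>x_0\}$. The sum $A(x)=\sum_{x_0<p\le x}\beta(p)\log p$ is at most $\kappa\log x$ for all $x\ge1$. So for $2\le y<z$, partial summation gives
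\[
\sum_{p\in\pcal,\ y\le p<z}\beta(p)\le\frac{A(z)}{\log z}+\int_y^z\frac{A(x)\,dx}{x\log^2x}\le\kappa+\kappa\log\frac{\log z}{\log y}.
\]
Also $-\log(1-\beta(p))\le N\beta(p)$ by Lemma~\ref{l:local}. Hence the hypothesis of Theorem~\ref{q:sieve} holds with our $k$ and $K$.

Apply that theorem to $w=\prod_{p\notin S_0}p^{v_p(F(\lambda))}$, where $\lambda$ has law $\Prob_{L,C}$, and define $z$ by $L=(n^2+2)s\log z$. The main term is $\gg(\log z)^{-k}$. By \eqref{e:equi}, the remainder is $O_M(z^{s(n^2+1)}e^{-L})=O_M(z^{-s})$. So for large $L$ there is $\lambda\in C\cap\supp\mu^{*L}$ for which $w$ has no prime factor below $z$. By \eqref{e:height},
\[
\Omega_{S_0}(F(\lambda))\le\frac{aL+O(1)}{\log z}=(\kappa-1)s+O(1/L),
\]
and this is at most $r$ when $L$ is large.
\end{proof}

\section{The perfect case II.}

Formula \eqref{e:interp} reduces an arbitrary polynomial to a primitive one.

\begin{proof}[Proof of Theorem~\ref{t:perfect}]
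Take $S_0$ and $r$ as in the previous section. The numbers $F(\lambda_i)$ lie in $\bbz_S$, and they are not all zero since $F(h)\neq0$. Let $c\in\bbz_S$ be a generator of the additive group that they generate. Then $F_0=\sum_i(F(\lambda_i)/c)\,e_i$ is primitive, and $F=cF_0$ on $\bbh$ by \eqref{e:interp}. Since $F_0(h)\in\bbz_S$, we have $\Omega_S(c)\le\Omega_S(F(h))$. Therefore every $\lambda\in\Lambda_{r,S_0}(F_0)$ satisfies
\[
\Omega_S(F(\lambda))=\Omega_S(c)+\Omega_S(F_0(\lambda))\le\Omega_S(F(h))+r.
\]
These $\lambda$ are dense by Proposition~\ref{p:primitive}.
\end{proof}

The classical case of affine space comes with no further sieving.

\begin{cor}\label{c:brun}
If $\varphi\in\bbq[t_1,\dots,t_m]$ is non-zero, then $(\bbz^m)_{r,S}(\varphi)$ is dense in $\bba^m$ for some $r$ and $S$.
\end{cor}
\begin{proof}
The map $g\mapsto(g_{1,2},\dots,g_{1,m+1})$ sends $\SL_{m+1}$ onto $\bba^m$, and the dense subgroup $\Delta=\SL_{m+1}(\bbz)$ into $\bbz^m$. Apply Theorem~\ref{t:perfect} to the pull-back $F$ of $\varphi$, with any $h\in\Delta$ such that $F(h)\ne0$.
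\end{proof}

\section{The general case.}

Let $\Gamma$, $\bbg$ and $f$ be as in Theorem~\ref{t:group}. The group $\Gamma^\circ=\Gamma\cap\bbg^\circ$ is dense in $\bbg^\circ$. Let $\bbh$ be the last term of the derived series of $\bbg^\circ$, called the perfect core in \cite{SS}. It is a connected perfect $\bbq$-group, normal in $\bbg$. The group $\Delta=\Gamma\cap\bbh$ is dense in $\bbh$, because it contains the corresponding derived subgroup of $\Gamma^\circ$. The quotient $\bbg^\circ/\bbh$ is connected and solvable, and has no non-trivial torus as a quotient, so it is unipotent. This is our only use of the hypothesis on $\bbg$.

\begin{lem}\label{l:poly}
For each $\gamma_0\in\Gamma$ there is a polynomial map $P:\bba^m\to\bbg^\circ\gamma_0$, defined over $\bbq$, such that $P(0)=\gamma_0$, $P(\bbz^m)\subseteq\Gamma\bbh$, and $P(\bba^m)\bbh$ is dense in $\bbg^\circ\gamma_0$.
\end{lem}
\begin{proof}
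Let $\gamma\in\Gamma^\circ$, and let $u\in\bbg^\circ(\bbq)$ be the unipotent part in its Jordan decomposition. The semisimple part has trivial image in the unipotent group $\bbg^\circ/\bbh$, so $\gamma\bbh=u\bbh$. Moreover $u^t=\exp(t\log u)\in\bbg^\circ$ is a polynomial in $t$ with rational coefficients.

Given $\gamma_1,\dots,\gamma_m\in\Gamma^\circ$, $m\ge1$, with unipotent parts $u_1,\dots,u_m$, put
\[
P(t)=u_1^{t_1}\cdots u_m^{t_m}\gamma_0,\qquad Y=\Zcl\big(P(\bba^m)\bbh\big).
\]
Then $P(0)=\gamma_0$, and $P(t)\in\gamma_1^{t_1}\cdots\gamma_m^{t_m}\gamma_0\bbh$ for $t\in\bbz^m$. The set $Y$ is irreducible, and $\bbh Y=Y$ as $\bbh$ is normal. Choose the list $\gamma_1,\dots,\gamma_m$ so that $\dim Y$ is maximal. Putting any $\gamma\in\Gamma^\circ$ at the front of the list replaces $Y$ by an irreducible closed set containing both $Y$ and $uY=\gamma Y$. By maximality, $\gamma Y\subseteq Y$. So $Y$ contains $\Gamma^\circ\gamma_0$, and $Y=\bbg^\circ\gamma_0$.
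\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:group}]
Since $\bbg$ has finitely many components, it is enough to find, for each of them, $r$ and $S$ such that the closure of $\Gamma_{r,S}(f)$ contains it. Write the component as $\bbg^\circ\gamma_0$, with $\gamma_0\in\Gamma$ and $f(\gamma_0)\ne0$, and take $P$ from Lemma~\ref{l:poly}. The polynomial $\varphi=f\circ P$ is non-zero at the origin. By Corollary~\ref{c:brun}, some $T=(\bbz^m)_{r_1,S_1}(\varphi)$ is dense in $\bba^m$.

Represent $f$ by a rational polynomial in the matrix entries, of degree $D$ say. Let $r_2$ and $S_0$ be given by Theorem~\ref{t:perfect} for $\bbh$, $\Delta$ and $D$. Choose a finite $S\supseteq S_0\cup S_1$ such that $\Gamma\subseteq\SL_n(\bbz_S)$, and $f$ and $P$ have coefficients in $\bbz_S$.

For $t\in T$, write $P(t)=\gamma h$ with $\gamma\in\Gamma$ and $h\in\bbh$. Then $h\in\bbh(\bbz_S)$. The polynomial $F(x)=f(\gamma x)$ has degree at most $D$ and coefficients in $\bbz_S$, and
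\[
\Omega_S(F(h))=\Omega_S(\varphi(t))\le r_1.
\]
By Theorem~\ref{t:perfect}, the $\lambda\in\Delta$ with $\gamma\lambda\in\Gamma_{r_1+r_2,S}(f)$ are dense in $\bbh$. So the closure of $\Gamma_{r_1+r_2,S}(f)$ contains $\gamma\bbh=P(t)\bbh$ for every $t\in T$. As $T$ is dense, this closure contains $P(\bba^m)\bbh$, and hence $\bbg^\circ\gamma_0$.
\end{proof}

\end{document}
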